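\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Hitting distributions of geometric Brownian motion, uniformly in the drift
\footnotetext{MS Classification: Primary 60J65; Secondary 60J60, 33C10.
{\it Key words and phrases}: Bessel process, hitting time, dimension-free estimates, hyperbolic spaces, Poisson kernel.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q_\mu$ be the density of $\int_0^\tau X^2(s)\,ds$, where $X$ is a geometric Brownian motion with drift $\mu\ge0$, started at $x>1$ and stopped at the time $\tau$ of its first visit to $1$. We find the order of magnitude of $q_\mu(t)$ for all $\mu\ge0$, $x>1$, $t>0$, with absolute constants. We also determine its asymptotic form as $t\to\infty$, uniformly in $x$ and $\mu$, and as $\mu\to\infty$, uniformly in $x$ and $t$. In the second limit a transition occurs at $t\asymp\mu^{-4/3}$, $x-1\lesssim\mu^{-2/3}$. As an application we estimate the Poisson kernel of a half-space in the real hyperbolic space with constants independent of the dimension and of the drift.
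\end{abstract}

\section{Introduction}

Let $B$ be a Brownian motion with $B(0)=0$ and $EB^2(t)=2t$. For $x>1$ and $\mu\ge0$ consider the {\it geometric Brownian motion} $X(t)=x\exp(B(t)-2\mu t)$, its first hitting time $\tau$ of $1$, and the density $q_\mu$ of
$$A(\tau)=\int_0^\tau X^2(s)\,ds .$$
By Lamperti's theorem (see \cite{RY}), $A(\tau)$ is the time at which a Bessel process of index $-\mu$, started at $x$, reaches $1$. For $\mu=n/2-1$ the function $x^{-2\mu}q_\mu$ is the density of the hitting time of the unit ball by Brownian motion in $\R^n$. Uniformity in $\mu$ therefore includes uniformity in the dimension.

Byczkowski and Ryznar \cite{BR}, building on \cite{BGS}, gave an integral formula for $q_\mu$. They deduced that, for fixed $x$ and $\mu$, the function $t^{\mu+1}q_\mu(t)$ has a positive limit at infinity; for $\mu=0$ the same holds for $t(\log t)^2q_0(t)$. Another formula is due to Hamana and Matsumoto \cite{HM}. Two later results are closest to ours. Byczkowski, Ma\l ecki and Ryznar \cite{BMR} obtained two-sided estimates for all $x$ and $t$, with constants depending on $\mu$. Uchiyama \cite{U} found, for each fixed $\mu$, the asymptotic form as $t\to\infty$ uniformly in $x$. For fixed $x$, further terms in the expansion of the tail were found in \cite{HKS}. Chiba \cite{C} has recently given expansions of every order, and has also treated the limit $\mu\to0$ with $\mu\log t$ in a compact subset of $(0,\infty)$.

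The purpose of this paper is to let all three parameters vary freely. Put $\lambda=x-1$ and define $f=f_\mu$ and $v$ by
\begin{equation}\label{deff}
q_\mu(t)=\frac{x^\mu}{2t}\,e^{-(x^2+1)/4t}I_\mu\Big(\frac x{2t}\Big)f(t),
\qquad v(t)=\sqrt{\mu^2+\frac1{4t^2}}-\frac1{2t}.
\end{equation}
We show that $f$ lies between two {\it absolute} constant multiples of
\begin{equation}\label{defF}
F(t)=\frac\lambda t+\Big(v(t)+\frac1{\log(2+t/x)}\Big)
\min\Big\{1,\Big(v(t)+\frac1{\log(2+t)}\Big)\log x\Big\}.
\end{equation}
Moreover, as $t\to\infty$, uniformly in $x>1$ {\it and} $\mu\ge0$,
$$f(t)\sim\frac{1-x^{-\mu}K_\mu(xr)/K_\mu(r)}{I_\mu(r)K_\mu(r)},\qquad r=\frac{\lambda+\sqrt t}{2t}.$$
For fixed $\mu$ these statements reduce to the estimates of \cite{BMR} and to the leading asymptotics of \cite{BR} and \cite{U}. We also find the asymptotic form of $f$ as $\mu\to\infty$, uniformly in $x$ and $t$. We deal with leading terms only, and do not optimize the constants.

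The formula of \cite{BR} contains a sum over the complex zeros of $K_\mu$, whose number grows with $\mu$, and we do not use it. We start instead from a Volterra equation of the kind introduced for first passage densities by Durbin \cite{D} and in \cite{BNR,GNRS}, and read it as an expectation for a Bessel bridge.

Preliminaries contain the required facts about Bessel functions and processes. In Section 3 we derive the representation of $q_\mu$.

In Section 4 we prove the two-sided estimate, and in Section 5 the two asymptotic formulas.

Section 6 is devoted to the Poisson kernel for hyperbolic Brownian motion with drift.

\section{Preliminaries}

The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and $C$ involve absolute constants unless we say otherwise, and $\sim$ means that the ratio tends to $1$. The Bessel process of index $\nu$ has generator $\partial_y^2+(2\nu+1)y^{-1}\partial_y$. We refer to \cite{RY} for these processes and to \cite[Ch.~10]{DLMF} for Bessel functions.

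Put
$$g(z)=\frac{zI_\mu'(z)}{I_\mu(z)},\qquad k(z)=-\frac{zK_\mu'(z)}{K_\mu(z)},\qquad \Lambda(z)=I_\mu(z)K_\mu(z).$$
The power series of $I_\mu$ shows that $g$ is increasing, and $\mu\le g(z)\le\mu+z$. We have $g(0+)=k(0+)=\mu$, and the Wronskian relation reads $g+k=1/\Lambda$. Bessel's equation gives
\begin{equation}\label{ric}
zg'=\mu^2+z^2-g^2,\qquad zk'=k^2-\mu^2-z^2=\frac2{K_\mu^2(z)}\int_z^\infty sK_\mu^2(s)\,ds .
\end{equation}
For the last equality, differentiate $K_\mu^2\cdot(k^2-\mu^2-z^2)$. In particular $k$ is increasing and $k(z)\ge z$. Next, let
$$\varrho(t)=\sqrt{\frac\pi t}\,e^{-1/2t}I_\mu\Big(\frac1{2t}\Big),\qquad
w(t)=-\frac{t\varrho'(t)}{\varrho(t)}=g\Big(\frac1{2t}\Big)-\frac1{2t}+\frac12 .$$
Then $\varrho(0+)=1$ and $w(0+)=0$. The expansions at $0$ and $\infty$ show that, with constants depending only on an upper bound for $\mu$,
\begin{equation}\label{bdd}
\varrho(t)\asymp(1+t)^{-\mu-1/2},\qquad |w(t)|+|g(z)-z|+|k(z)-z|\lesssim1 .
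\end{equation}

The Bessel process of index $\mu$ has transition density $(y/x)^\mu y\,p(t,x,y)$, where $p(t,x,y)=(2t)^{-1}e^{-(x^2+y^2)/4t}I_\mu(xy/2t)$. We write
$$p(t)=p(t,x,1),\qquad \ell(t)=p(t,1,1),\qquad u(t)=x^{-\mu}q_\mu(t).$$
Thus $f=u/p$, $p(t)=(4\pi xt)^{-1/2}e^{-\lambda^2/4t}\varrho(t/x)$ and $\ell(t)=(4\pi t)^{-1/2}\varrho(t)$. For $0<y\le x$ we have the classical formulas (see \cite{GS,K})
\begin{equation}\label{LT}
\int_0^\infty e^{-r^2t}p(t,x,y)\,dt=K_\mu(xr)I_\mu(yr),\qquad
\int_0^\infty e^{-r^2t}u(t)\,dt=\frac{K_\mu(xr)}{K_\mu(r)} .
\end{equation}
Differentiating the second one gives
\begin{equation}\label{LT2}
\int_0^\infty r^2t\,e^{-r^2t}u(t)\,dt=\frac{K_\mu(xr)}{2K_\mu(r)}\,\big(k(xr)-k(r)\big).
\end{equation}

Brownian motion started at $\lambda$ and conditioned to hit $0$ first at time $t$ is a three-dimensional Bessel bridge $R$ from $\lambda$ to $0$. Hence Girsanov's theorem gives (cf.\ \cite[Section 1]{U})
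\begin{equation}\label{FK}
u=u_0U,\quad u_0(t)=\frac{\lambda e^{-\lambda^2/4t}}{\sqrt{4\pi xt^3}},\quad
U(t)=E\exp\Big(\big(\tfrac14-\mu^2\big)\int_0^t\frac{ds}{(1+R_s)^2}\Big).
\end{equation}
So $u$ is positive and continuous, and
\begin{equation}\label{fU}
f(t)=\frac{\lambda\,U(t)}{t\,\varrho(t/x)} .
\end{equation}

\begin{lem}\label{mono}
The function $U$ is nondecreasing if $\mu\le1/2$ and nonincreasing if $\mu\ge1/2$.
\end{lem}
\begin{proof}
By scaling, the integral in \eqref{FK} has the law of $\int_0^1(t^{-1/2}+R'_s)^{-2}ds$, where $R'$ is the bridge of length $1$ from $\lambda/\sqrt t$ to $0$. By the comparison theorem, $R'$ is stochastically increasing in its starting point. So the integral is stochastically increasing in $t$.
\end{proof}

The function $v$ satisfies $v^2+v/t=\mu^2$. For $\mu>0$ it is increasing and concave, $v(0+)=0$, and
\begin{equation}\label{v}
v'=\frac v{t(1+2tv)},\qquad v\le\min\{\mu,\mu^2t\}\lesssim v,\qquad \min\{v,tv^2\}\ge\frac{v^3}{\mu^2}.
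\end{equation}
We end this section by comparing $w$ with $v$. The bounds \eqref{amos} below are known (see \cite{A,Se}); we include their short proof.

\begin{lem}\label{wv}
For $\mu\ge1/2$ we have $w'\ge0$, $|w-v|\le1/2$, and
$$|w'/v'-1|\lesssim1/\mu,\qquad |w/v-1|\lesssim1/\mu .$$
\end{lem}
\begin{proof}
Let $W(z)=w(1/2z)$, $S_a=\sqrt{a^2+z^2}$ and $V_a=S_a-z$. Write $S=S_\mu$ and $V=V_\mu=v(1/2z)$. By \eqref{ric},
\begin{equation}\label{ricW}
zW'=\mu^2-\tfrac14+W-W^2-2zW .
\end{equation}
Hence $\Delta=V_a-W$ solves
$$z\Delta'+(S_a+g-\tfrac12)\Delta=a^2-\mu^2+\tfrac14-a^2/S_a ,$$
where the coefficient of $\Delta$ is nonnegative. For $a=\mu+1/2$ the right-hand side is nonnegative and $\Delta(0)=0$. For $a=\mu-1/2$ it is nonpositive and $\Delta(0)=-1$. Therefore
\begin{equation}\label{amos}
0\le V_{\mu-1/2}\le W\le V_{\mu+1/2}.
\end{equation}
Since $V_a/a^2$ decreases in $a$, this gives $|W/V-1|\lesssim1/\mu$. It also gives $|W-V|\le1/2$.

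Differentiating \eqref{ricW} and using $(zI_\mu^2)'=2(W+z)I_\mu^2$, we get
$$(-zI_\mu^2W')'=2WI_\mu^2,\qquad (-zI_\mu^2V')'=2VMI_\mu^2,\qquad
M=\frac{W+z}S-\frac{z(S+z)}{2S^3}.$$
Both functions being differentiated vanish at $0$. Thus $W'\le0$. Next, $|M-1|\le3/(2\mu)$. Also $M\gtrsim1$: this is clear for $\mu\ge2$, while for $1/2\le\mu\le2$ we have $SM\ge\max\{1,z\}-z/\sqrt{z^2+1/4}\gtrsim S$. So $W'/V'$ is a weighted mean of the values of $W/(VM)=1+O(1/\mu)$.
\end{proof}

\section{Representation of the density of $A(\tau)$}

Fix $t>0$. Let $Y$ be the bridge of length $t$ from $x$ to $1$ of the Bessel process of index $\mu$, and let $\sigma$ be its first hitting time of $1$. As an $h$-transform, $Y$ solves $dY_\theta=dB(\theta)+b(t-\theta,Y_\theta)\,d\theta$, where
\begin{equation}\label{drift}
b(s,y)=\frac1y+2\partial_y\log p(s,y,1)=\frac{1+2g(y/2s)}y-\frac ys=\frac{2w(s/y)}y-\frac{y-1}s .
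\end{equation}
The process of index $\mu$ hits $1$ with density $x^{-\mu}u$. Hence
\begin{equation}\label{sigma}
P(\sigma\in ds)=\frac{u(s)\ell(t-s)}{p(t)}\,ds,\qquad 0<s<t .
\end{equation}
By \eqref{LT} we have $p=u*\ell$, so this measure has mass $1$.

\begin{thm}\label{rep}
For all $\mu\ge0$, $x>1$ and $t>0$,
\begin{equation}\label{rep1}
f(t)=\frac\lambda t+2w(t/x)-2E\,w(t-\sigma).
\end{equation}
Equivalently, with $\psi=E[w(t)-w(t-\sigma)]$,
\begin{equation}\label{rep2}
f(t)=2\Big(g\Big(\frac x{2t}\Big)-g\Big(\frac1{2t}\Big)\Big)+2\psi .
\end{equation}
\end{thm}
\begin{proof}
Apply $1+2\partial_y$ to $p(t,x,y)$ and $1+d/dy$ to $p(t,y,y)$, both at $y=1$. The results are $p(t)(\lambda/t+2w(t/x))$ and $2\ell(t)w(t)$. Since $w$ is bounded, we may differentiate \eqref{LT} under the integral sign. The Laplace transforms of these two functions at $r^2$ are therefore
$$K_\mu(xr)I_\mu(r)\big(1+2g(r)\big)\qquad\text{and}\qquad\Lambda(r)\big(1+g(r)-k(r)\big).$$
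Multiply the second by $K_\mu(xr)/K_\mu(r)$ and subtract it from the first. Since $g+k=1/\Lambda$, what remains is $K_\mu(xr)/K_\mu(r)$. Thus, by continuity, for every $t$,
$$u(t)=p(t)\big(\lambda/t+2w(t/x)\big)-2\int_0^tu(s)\ell(t-s)w(t-s)\,ds .$$
Divide by $p(t)$ and use \eqref{sigma}.
\end{proof}

For $\mu\ge1/2$ both terms of \eqref{rep2} are nonnegative, by Lemma \ref{wv}. Together with \eqref{rep1} this gives
\begin{equation}\label{sand}
2\psi\le f(t)\le\lambda/t+2\psi,\qquad\mu\ge1/2 .
\end{equation}

\begin{cor}\label{monomu}
The function $\mu\mapsto f_\mu(t)$ is nondecreasing. In particular, for $\mu\ge1/2$,
$$f_\mu(t)\ge f_{1/2}(t)=\frac\lambda{t(1-e^{-x/t})}\ge\max\Big\{\frac\lambda t,\frac\lambda x\Big\}.$$
\end{cor}
\begin{proof}
By \eqref{ric} and $g(0+)=\mu$, the function $g$ increases with $\mu$. So do the drift \eqref{drift} and, by the comparison theorem, $P(\sigma>t-s)$. Since $\ell(s)\sim(4\pi s)^{-1/2}$ as $s\to0$, \eqref{sigma} gives $f(t)=\lim_{s\to0}\sqrt{\pi/s}\,P(\sigma>t-s)$. The value of $f_{1/2}$ comes from \eqref{fU}.
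\end{proof}

\section{Estimates of the density of $A(\tau)$}

The aim of this section is the following theorem.

\begin{thm}\label{main}
There is an absolute constant $C$ such that
$$C^{-1}F(t)\le f(t)\le CF(t)\qquad\text{for all }\mu\ge0,\ x>1,\ t>0,$$
where $f$ and $F$ are given by \eqref{deff} and \eqref{defF}.
\end{thm}

We first simplify $F$. Write $v=v(t)$, $w=w(t)$ and $a(r)=\mu+1/\log(2+1/r)$. Then
\begin{align}
F(t)&\asymp\lambda/t+v\min\{1,\lambda v\},&&\mu\ge1/2,\label{Fbig}\\
F(t)&\asymp\lambda/t+a(x/t)\min\{1,a(1/t)\log x\},&&\mu\le1/2.\label{Fsmall}
\end{align}
Indeed, let $\mu\ge1/2$. If $v>1/5$, the reciprocal logarithms are absorbed by $v$, and
\begin{equation}\label{triv}
1-x^{-2v}\asymp\min\{1,v\log x\}\asymp\min\{1,\lambda v\}.
\end{equation}
If $v\le1/5$, then $t<1$ and both sides of \eqref{Fbig} are of order $\lambda/t$. Now let $\mu\le1/2$. Either $\mu t\ge1$ and $v\asymp\mu$, or else $v\le\mu\lesssim1/\log(2+t)$. This gives \eqref{Fsmall}.

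We also note that $H(t)=tF(t)$ satisfies
\begin{equation}\label{H}
H(t)\lesssim H(t')\lesssim(t'/t)^3H(t),\qquad t\le t' .
\end{equation}
This holds because each of the two factors in the second term of \eqref{defF} grows at most like $t$ and decays at most like $t^{-1/2}$.

\begin{lem}\label{upper}
For $\mu\ge1/2$ we have $\psi\le w$ and
$$\psi\le w(1-e^{-2\lambda w})+C\lambda v\,t^{-1/2}e^{-\lambda w}.$$
Consequently $\psi\lesssim\min\{v,\ \lambda v^2+\lambda vt^{-1/2}\}$.
\end{lem}
\begin{proof}
The first bound is obvious. By \eqref{drift} and Lemma \ref{wv}, the drift of $Y$ before $\sigma$ is at most $2w$. So $\sigma$ does not exceed the first zero $T$ of $\theta\mapsto\lambda+B(\theta)+2w\theta$. We have $P(T=\infty)=1-e^{-2\lambda w}$, and $T$ has density $\lambda(4\pi s^3)^{-1/2}e^{-(\lambda+2ws)^2/4s}$. Therefore
$$P(\sigma>s)\le1-e^{-2\lambda w}+\lambda e^{-\lambda w}(\pi s)^{-1/2}.$$
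Insert this into $\psi=\int_0^tw'(t-s)P(\sigma>s)\,ds$. It remains to note that $w'\lesssim v'$, and that $\int_0^tv'(t-s)s^{-1/2}ds\lesssim vt^{-1/2}$ by the concavity of $v$.
\end{proof}

The next lemma is the main step for large $\mu$.

\begin{lem}\label{barrier}
There is an absolute constant $\gamma_0$ such that, if $\mu\ge1/2$ and $\gamma:=\mu^{-2/3}v(t)\ge\gamma_0$, then
$$\psi=v\,(1-x^{-2v})\big(1+O(\gamma^{-1/2})\big).$$
\end{lem}
\begin{proof}
Let $\eps=\gamma^{-1/2}\le1/4$. Since $v\le\mu$, we have $\mu\ge\gamma^3$ and $v\ge\gamma$. By Lemma \ref{wv}, for $\gamma_0$ large,
\begin{equation}\label{eps}
|w'(s)/v'(s)-1|\le\eps,\qquad |w(s)/v(s)-1|\le\eps,\qquad s>0 .
\end{equation}

{\it Upper bound.} We use Lemma \ref{upper}. We have $w(1-e^{-2\lambda w})\le(1+\eps)^2v(1-e^{-2\lambda v})$ and
$$x^{-2v}-e^{-2\lambda v}\le v\lambda^2x^{-2v}\le\frac{v\lambda^2}{(1+\lambda v)^2}\lesssim\frac{1-x^{-2v}}v .$$
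Moreover $\lambda ve^{-\lambda w}\lesssim1-x^{-2v}$ by \eqref{triv}, and $t^{-1/2}\le\gamma^{-3/2}v$ by \eqref{v}. The upper bound follows.

{\it Lower bound.} Define $s_0$ by $v(s_0)=\eps v(t)$. For $s_0\le s\le t$ and $y\ge1$ put
$$\nu=2(1-2\eps)v(s),\quad m=sv(s),\quad\xi=\nu\log y,\quad\Psi(s,y)=v(s)(1-y^{-\nu}).$$
In this range $\nu\ge v(s)\ge\eps\gamma=1/\eps\ge4$. Let $L_s=\partial_y^2+b(s,y)\partial_y$. By \eqref{v},
$$(\partial_s-L_s)\Psi=v'(s)\Big(1-y^{-\nu}+y^{-\nu}\Big[\xi+\nu s(1+2m)\,\frac{\nu+1-yb(s,y)}{y^2}\Big]\Big).$$
Since $g$ is increasing, \eqref{drift} gives $yb(s,y)\ge2w(s)-(y^2-1)/s$. By \eqref{eps}, $\nu+1-2w(s)\le1-2\eps v(s)\le-\eps v(s)$. Hence
$$(\partial_s-L_s)\Psi\le v'(s)(1+Q),\qquad Q=y^{-\nu}\Big[\xi+\nu(1+2m)\,\frac{y^2-1-\eps m}{y^2}\Big].$$

We claim that $Q\le\eps$. If $y^2\le1+\eps m/2$, then $\xi\le\nu\eps m/4$, while the second term in the bracket is at most $-\nu\eps m/2$. So $Q\le0$. If $y^2>1+\eps m/2$, then $1+2m\le4y^2/\eps$. Using $1-y^{-2}\le2\log y$ and $\nu\ge4$, we get
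$$Q\le9\eps^{-1}\xi y^{2-\nu}\le9\eps^{-1}\xi e^{-\xi/2}.$$
In this case, by \eqref{v},
$$\xi\ge\frac\nu2\log\Big(1+\frac{\eps m}2\Big)\ge\frac\eps8\,v(s)\min\{1,m\}\ge\frac{\eps\,v(s)^3}{8\mu^2}\ge\frac{\eps^4\gamma^3}8=\frac\gamma8 .$$
The claim follows if $\gamma_0$ is large.

Apply It\^o's formula to $\Psi(t-\theta,Y_\theta)$ up to the time $\min\{\sigma,t-s_0\}$. Since $\partial_y\Psi$ is bounded and $\Psi(s,1)=0$, we obtain
$$\Psi(t,x)\le v(s_0)P(\sigma>t-s_0)+(1+\eps)E[v(t)-v(t-\sigma)].$$
On $\{\sigma>t-s_0\}$ we have $v(s_0)\le2\eps(v(t)-v(t-\sigma))$. Thus, by \eqref{eps},
$$\Psi(t,x)\le(1+3\eps)E[v(t)-v(t-\sigma)]\le\frac{1+3\eps}{1-\eps}\,\psi .$$
Finally, $\Psi(t,x)\ge(1-2\eps)v(1-x^{-2v})$ by the concavity of $c\mapsto1-x^{-c}$.
\end{proof}

For small $\mu$ we use a Tauberian argument. Let $\kappa(r)=\sqrt r\,e^rK_\mu(r)$.

\begin{lem}\label{tauber}
For $0\le\mu\le1/2$ we have
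\begin{equation}\label{kappa}
\kappa(r)\asymp\min\{1,r\}^{1/2-\mu}/a(r).
\end{equation}
Moreover, whenever $r\asymp(\lambda+\sqrt t)/t$,
\begin{equation}\label{Uest}
U(t)\asymp\frac{\kappa(xr)}{\lambda r\,\kappa(r)}\int_r^{xr}\frac{ds}{\kappa(s)^2}.
\end{equation}
\end{lem}
\begin{proof}
For $r\ge1$, \eqref{kappa} follows from $K_0\le K_\mu\le K_{1/2}$. For $r\le1$ and $L=\log(2+1/r)$,
$$K_\mu(r)=\int_0^\infty e^{-r\cosh s}\cosh(\mu s)\,ds\asymp\int_0^Le^{\mu s}ds\asymp\frac{r^{-\mu}}{a(r)} .$$
In particular $\kappa\lesssim1$, and by \eqref{ric},
$$k'(r)\kappa(r)^2=2\int_r^\infty e^{-2(s-r)}\kappa(s)^2ds\asymp1 .$$

Let $S_r$ be a random variable with density $r(\pi s)^{-1/2}\exp(\lambda r-r^2s-\lambda^2/4s)$, which is proportional to $se^{-r^2s}u_0(s)$. By \eqref{LT2},
$$EU(S_r)=\frac{\kappa(xr)}{\kappa(r)}\cdot\frac{k(xr)-k(r)}{\lambda r}.$$
This is comparable to the right-hand side of \eqref{Uest}. By \eqref{kappa}, that expression changes by a bounded factor when $r$ does. So it suffices to treat the $r$ for which $t=1/(2r^2)+\lambda/(2r)$. This $r$ is indeed of order $(\lambda+\sqrt t)/t$. Write $\bar U(t)=EU(S_r)$ for it. Then $\bar U(t')\asymp\bar U(t)$ for $t\le t'\le2t$.

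For $c<r^2$ we have
$$Ee^{cS_r}=(1-c/r^2)^{-1/2}\exp\big(\lambda r-\lambda\sqrt{r^2-c}\,\big).$$
Hence $ES_r=t$, $\operatorname{Var}S_r\le2t^2$ and $Ee^{S_r/4t}\le\sqrt{2e}$. The Paley--Zygmund inequality gives $P(S_r\ge t/2)\ge1/12$. By Lemma \ref{mono}, $U(t/2)\le12\,\bar U(t)$, and so $U\lesssim\bar U$. Consequently, for a large absolute constant $N$,
$$\bar U(t)\le U(Nt)+C\,\bar U(t)\,E\big[(S_r/t)^C;\,S_r>Nt\big]\le U(Nt)+\bar U(t)/2 .$$
Thus $U(Nt)\gtrsim\bar U(Nt)$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu\ge1/2$. The upper bound follows from \eqref{sand}, Lemma \ref{upper} and \eqref{Fbig}, because $vt^{-1/2}\le v^2+1/t$. Corollary \ref{monomu} gives $f\ge\max\{\lambda/t,\lambda/x\}$. It remains to show that $f\gtrsim v\min\{1,\lambda v\}$.

If $\gamma$ exceeds a large absolute constant, this follows from \eqref{sand}, Lemma \ref{barrier} and \eqref{triv}. Otherwise $v^3\lesssim\mu^2=v^2+v/t$, so $v\lesssim1$ or $v^2\lesssim1/t$. Then $v\min\{1,\lambda v\}\lesssim\lambda/x+\lambda/t\lesssim f$.

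Now let $\mu\le1/2$. For $0<s\le1$ put $h(s)=1+\int_s^1y^{-1-2\mu}dy$. Then $h(s)\asymp s^{-2\mu}/a(s)$, and \eqref{kappa} gives
\begin{equation}\label{h}
\kappa(s)^{-2}\asymp(1/h)'(s),\qquad0<s\le1 .
\end{equation}
We combine \eqref{Uest} with \eqref{bdd}, \eqref{fU} and \eqref{Fsmall} in three ranges.

(a) $t\le4x$. Here $r\gtrsim1$, so $U\asymp1$ and $f\asymp\lambda/t$. Also $F\asymp\lambda/t$, since the second term of $F$ is $\lesssim\lambda/x$.

(b) $4x<t\le x^2$. Take $r=x/t$, so that $r<1\le xr$ and $x>4$. By \eqref{h}, $\int_0^1\kappa^{-2}\lesssim1$, so the integral in \eqref{Uest} is of order $xr\asymp\lambda r$. Thus $U\asymp1/\kappa(r)$ and $f\asymp a(x/t)$. Also $F\asymp a(x/t)$, because $a(1/t)\log x\gtrsim1$ and $x/t\lesssim a(x/t)$.

(c) $t>\max\{4x,x^2\}$. Take $r=t^{-1/2}$, so that $xr<1$. Put
$$j=\int_1^xy^{-1-2\mu}dy\asymp\frac{\log x}{1+\mu\log x}.$$
By \eqref{h}, the integral in \eqref{Uest} is of order
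$$\frac1{h(xr)}-\frac1{h(r)}=\frac{r^{-2\mu}j}{h(r)h(xr)}\asymp j\,a(r)\,a(xr)\,(xr)^{2\mu}.$$
This gives $U\asymp\lambda^{-1}x^{\mu+1/2}r^{2\mu-1}a(r)^2j$ and $f\asymp a(r)^2j$. In this range $a(r)\asymp a(x/t)\asymp a(1/t)$ and $a(r)j\asymp\min\{1,a(1/t)\log x\}$. Finally $\lambda/t\le jx/t\le jr\lesssim a(r)^2j$. So $f\asymp F$.
\end{proof}

\section{Asymptotic behaviour of $A(\tau)$}

We begin with large $\mu$. Put $\alpha=\mu^{4/3}t$, $\beta=\mu^{2/3}\lambda$, and
$$F^*(t)=\frac\lambda t+2v(t/x)-2v(t)\,x^{-2v(t)},$$
$$\Phi(\alpha,\beta)=\frac{\beta\,e^{-\alpha\beta-\alpha^3/3}}{\beta+2\alpha^2(1-e^{-2\alpha\beta})}\;E\exp\Big(2\int_0^\alpha\hat R_s\,ds\Big).$$
Here $\hat R$ is the three-dimensional Bessel bridge of length $\alpha$ from $\beta$ to $0$, so $\Phi$ is a fixed function of two variables. Such functionals, and the exponents $2/3$ and $4/3$, are familiar from Brownian motion above a parabola; see Groeneboom \cite{G} and Ferrari and Spohn \cite{FS}.

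\begin{thm}\label{largemu}
For all $\mu\ge1/2$, $x>1$ and $t>0$,
\begin{equation}\label{rate}
\Big|\frac{f(t)}{F^*(t)}-1\Big|\lesssim\mu^{-1/6}+\big(\alpha+\alpha^{-1}+\beta\big)^{-1/6}.
\end{equation}
Moreover,
\begin{equation}\label{airy}
\lim_{\mu\to\infty}\ \sup_{x>1,\ t>0}\Big|\frac{f(t)}{F^*(t)\Phi(\alpha,\beta)}-1\Big|=0 .
\end{equation}
\end{thm}
\begin{proof}
Again $v=v(t)$. We have
\begin{equation}\label{Fstar}
F^*=\frac{x^2-1}{t\big(\sqrt{x^2+4\mu^2t^2}+\sqrt{1+4\mu^2t^2}\,\big)}+2v(1-x^{-2v}).
\end{equation}
The first term is at most $\lambda/t$, and it is of this order if $\mu t\le x$. If $\mu t>x$, then $v\asymp\mu$ and $\lambda/t\le\mu\lambda/x\lesssim v(1-x^{-2v})$. Arguing as for \eqref{Fbig}, we get $F^*\asymp F\asymp f$.

By \eqref{rep1},
\begin{equation}\label{diff}
f=\lambda/t-2\big(w(t)-w(t/x)\big)+2\psi .
\end{equation}
By Lemma \ref{wv} and the concavity of $v$,
$$w(t)-w(t/x)=\big(v(t)-v(t/x)\big)\big(1+O(1/\mu)\big),\qquad0\le v(t)-v(t/x)\le v\lambda/x .$$
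If $\gamma\ge\gamma_0$, then $\lambda/x\le1-x^{-2v}$ and $\mu\ge\gamma^3$, so Lemma \ref{barrier} gives $|f/F^*-1|\lesssim\gamma^{-1/2}$. For $\gamma<\gamma_0$ this bound follows from $f\asymp F^*$. Since $\gamma\asymp\min\{\alpha,\mu^{1/3}\}$, we obtain
\begin{equation}\label{b1}
|f/F^*-1|\lesssim\alpha^{-1/2}+\mu^{-1/6}.
\end{equation}
On the other hand, \eqref{diff} and Lemma \ref{upper} show that
$$|f-\lambda/t|+|F^*-\lambda/t|\lesssim\min\{v,\ \lambda(v+v^2+vt^{-1/2})\}.$$
Dividing by $F^*\gtrsim\lambda/t$ and using $v\le\mu^2t$, we get
\begin{equation}\label{b2}
|f/F^*-1|\lesssim\min\{\alpha^2/\beta,\ \alpha^{3/2}+\alpha^3\}.
\end{equation}
Let $N=\alpha+\alpha^{-1}+\beta$. We may assume $N\ge8$. If $\alpha\ge N^{1/3}$, use \eqref{b1}. Otherwise $\alpha^{-1}\ge N/3$ or $\beta\ge N/3$, and we use \eqref{b2}. This proves \eqref{rate}.

Now let $\mu\to\infty$ with $N\le N_0$; the constants may depend on $N_0$. We have $w(s)=\mu^2s-\mu^4s^3+O(\mu s+\mu^6s^5)$ for $s\le t$. Hence
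$$-\log\varrho(t/x)=\int_0^{t/x}w(s)\frac{ds}s=\mu^2t-\alpha\beta-\frac{\alpha^3}3+O(\mu^{-1/3}).$$
In \eqref{FK} use $1-2R\le(1+R)^{-2}\le1-2R+3R^2$ and the scaling $\hat R_s=\mu^{2/3}R_{\mu^{-4/3}s}$. The exponential moments of $\sup\hat R$ are bounded, so
$$U(t)=e^{-\mu^2t}\,E\exp\Big(2\int_0^\alpha\hat R_s\,ds\Big)\big(1+O(\mu^{-2/3})\big).$$
Also, by \eqref{Fstar},
$$F^*=\mu^{2/3}\big(\beta/\alpha+2\alpha(1-e^{-2\alpha\beta})\big)\big(1+O(\mu^{-2/3})\big).$$
Therefore \eqref{fU} gives $f/(F^*\Phi)=1+O(\mu^{-1/3})$ for $N\le N_0$.

Letting $\mu\to\infty$ in \eqref{rate} with $\alpha,\beta$ fixed, we now see that $|\Phi-1|\lesssim N^{-1/6}$ with an absolute constant. So for large $N_0$ the expression in \eqref{airy} is at most $C(\mu^{-1/6}+N_0^{-1/6})$ on $\{N>N_0\}$. As $N_0$ is arbitrary, \eqref{airy} follows.
\end{proof}

The factor $\Phi$ cannot be dropped. For $\beta=0$ the bridge is an excursion with mean area $\sqrt\pi\,\alpha^{3/2}/2$, so $\Phi(\alpha,0+)=1+\sqrt\pi\,\alpha^{3/2}+O(\alpha^3)$ as $\alpha\to0$.

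We turn to large $t$. Put
$$\Theta(r)=\int_1^x\big(\mu+k(ry)\big)\frac{dy}y,\qquad
D(r)=1-e^{-\Theta(r)}=1-\frac{K_\mu(xr)}{x^\mu K_\mu(r)} .$$

\begin{thm}\label{larget}
With $r=(\lambda+\sqrt t)/2t$,
$$\lim_{t\to\infty}\ \sup_{\mu\ge0,\ x>1}\Big|\frac{f(t)\Lambda(r)}{D(r)}-1\Big|=0 .$$
\end{thm}
\begin{proof}
We argue along a sequence of triples $(\mu,x,t)$ with $t\to\infty$, and pass to subsequences freely.

Suppose first that $\mu\to\infty$. Then $f\sim F^*$ by \eqref{rate}, and $v(t)\sim\mu$. Debye's expansions \cite[\S10.41(ii)]{DLMF} give $g(z)\sim k(z)\sim\sqrt{\mu^2+z^2}$ uniformly in $z>0$. Hence $1/\Lambda(r)\sim2\sqrt{\mu^2+r^2}$. If $x\le2$, then $r\to0$ and $\Theta(r)\sim2\mu\log x$, so both $D/\Lambda$ and $F^*$ are asymptotic to $2\mu(1-x^{-2\mu})$. If $x>2$, then $D\to1$ and $F^*\sim\sqrt{4\mu^2+x^2/t^2}\sim2\sqrt{\mu^2+r^2}$. This settles the case $\mu\to\infty$.

From now on $\mu$ is bounded, and constants may depend on the sequence. By \eqref{bdd}, the functions $\log\varrho$, $\log\ell$ and $\log\Lambda$ are Lipschitz in the logarithm of the argument. The same holds for $\log D$. Indeed, \eqref{ric} and \eqref{bdd} give $zk'(z)\lesssim k(z)$, so
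$$rD'(r)=e^{-\Theta}\big(k(xr)-k(r)\big)\lesssim\Theta e^{-\Theta}\le D .$$
By Theorem \ref{main}, \eqref{fU} and \eqref{H}, we also have $U(s)/U(t)\lesssim\max\{s/t,t/s\}^C$.

Fix $\eps\in(0,1/4)$ and let $J=\int_0^{\eps t}u(t-s)\ell(s)\,ds$. We claim that
\begin{align}
\int_0^{\eps t}\frac{u_0(t-s)}{u_0(t)}\,\ell(s)\,ds&=\Lambda(r)\big(1+O(\eps)+o(1)\big),\label{c1}\\
J&=p(t)D(r)\big(1+o(1)\big)+o\big(u(t)\Lambda(r)\big).\label{c2}
\end{align}

These claims imply the theorem. By \eqref{c1} and Lemma \ref{mono},
$$J=u_0(t)\Lambda(r)\,\tilde U\,\big(1+O(\eps)+o(1)\big),$$
where $\tilde U$ lies between $U(t)$ and $U((1-\eps)t)$. In particular $J\asymp u(t)\Lambda(r)$ for small $\eps$, so \eqref{c2} gives $J\sim p(t)D(r)$. Therefore
$$G(t):=\frac{t\varrho(t/x)D(r)}{\lambda\Lambda(r)}=\frac{p(t)D(r)}{u_0(t)\Lambda(r)}=\tilde U\big(1+O(\eps)+o(1)\big).$$
Apply this also with $t/(1-\eps)$ in place of $t$, which changes $G$ by a factor $1+O(\eps)$. By the monotonicity of $U$, one application bounds $U(t)$ from above and the other from below. Hence $U(t)/G(t)=1+O(\eps)+o(1)$. By \eqref{fU} we have $U/G=f\Lambda/D$, and $\eps$ is arbitrary.

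We now prove the claims, distinguishing two cases.

{\it Case $x^2/t\to\infty$.} Let $\rho=\lambda/2t$. Then $\rho\sim r$ and $\rho^2t\to\infty$. With $y=s/(t-s)$,
$$u_0(t-s)/u_0(t)=(1+y)^{3/2}e^{-\rho^2ty}.$$
For $s\le\eps t$ we have $s\le ty\le s/(1-\eps)$. Also
$$\int_{\eps t}^\infty e^{-\rho^2s/2}\ell(s)\,ds\le e^{-\eps\rho^2t/4}\Lambda(\rho/2)=o(\Lambda(r)).$$
Since $\Lambda(\rho)=\int_0^\infty e^{-\rho^2s}\ell(s)\,ds$, this gives \eqref{c1}. For all $s<t$,
$$u(t-s)/u(t)\lesssim(1+y)^Ce^{-\rho^2ty}\lesssim e^{-\rho^2s/2}.$$
So $p=u*\ell$ gives $p(t)=J+o(u(t)\Lambda(r))$. As $\Theta(r)\ge\lambda r\to\infty$, we have $D\to1$, and \eqref{c2} follows.

{\it Case $x^2/t$ bounded.} Now $r^2t\asymp1$. By \eqref{bdd},
$$\Lambda(r)\gtrsim\max\{1,t^{-\mu}\log t\},\qquad
t\ell(t)+\int_0^\infty\frac st\,e^{-r^2s}\ell(s)\,ds\lesssim t^{-\mu}+t^{-1/2}=o(\Lambda(r)).$$
We have $|\mathbf 1_{\{s\le\eps t\}}-e^{-r^2s}|\lesssim\eps^{-1}(s/t)e^{-r^2s}$, so $\int_0^{\eps t}\ell\sim\Lambda(r)$. Since $u_0(t-s)/u_0(t)=1+O(\eps)$ for $s\le\eps t$, we get \eqref{c1}. Next,
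$$p(t)=J+\int_{\eps t}^{t/2}u(t-s)\ell(s)\,ds+\int_0^{t/2}u(s)\ell(t-s)\,ds .$$
The middle term is at most $C_\eps u(t)\,t\ell(t)=o(u(t)\Lambda(r))$. For the last term we use
$$\big|\mathbf 1_{\{s\le t/2\}}\ell(t-s)/\ell(t)-e^{-r^2s}\big|\lesssim r^2s\,e^{-r^2s}.$$
We also use $x^\mu\ell(t)/p(t)=1+O(r^2(x^2-1))$, which follows from $0\le g(z)-\mu\le z$. By \eqref{LT} and \eqref{LT2}, the last term equals $p(t)e^{-\Theta}(1+O(\delta))$, where
$$\delta=k(xr)-k(r)+r^2(x^2-1)=\int_r^{xr}\big(k(z)^2-\mu^2+z^2\big)\frac{dz}z\lesssim1 .$$
It remains to show that $e^{-\Theta}\delta=o(D)$. If $xr\gtrsim1$, then $e^{-\Theta}\le K_\mu(xr)/K_\mu(r)\to0$, so $D\to1$ and we are done. Suppose that $xr\to0$. Then
$$\frac{k(z)^2-\mu^2+z^2}{\mu+k(z)}\le k(z)-\mu+z .$$
By Dini's theorem the right-hand side tends to $0$ as $z\to0$, uniformly for bounded $\mu$. Thus $\delta=o(\Theta)$, and we conclude by $\Theta e^{-\Theta}\le D$.
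\end{proof}

\begin{rem*}
For fixed $x$ and $\mu$, Theorem \ref{larget} gives the limits of \cite[Theorem 4.1]{BR} with their values, $(x^{2\mu}-1)/(4^\mu\Gamma(\mu))$ for $\mu>0$ and $2\log x$ for $\mu=0$. If $\mu$ and $t$ stay bounded, then $f\sim\lambda/t$ as $t\to0$ by \eqref{FK} and \eqref{fU}, and as $x\to\infty$ by \eqref{rep1} (cf.\ \cite[Lemma 4]{BMR}). So the asymptotic form of $q_\mu(t)$ is known whenever $\mu+x+t+1/t\to\infty$.
\end{rem*}

\section{Hyperbolic Brownian motion with drift}

Let $n\ge2$. On the half-space model $\R^{n-1}\times(0,\infty)$ of the hyperbolic space consider the diffusion with generator $x_n^2\sum_i\partial_i^2-(2\mu-1)x_n\partial_n$. For $\mu=(n-1)/2$ this is the Laplace--Beltrami operator. Start the process at $(0,x)$, and let $P_1(x,y)$, $y\in\R^{n-1}$, be the density of its exit point $(y,1)$ from $\{x_n>1\}$. By \cite[Corollary 5.1]{BR},
\begin{equation}\label{P}
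P_1(x,y)=\int_0^\infty(4\pi t)^{-(n-1)/2}e^{-|y|^2/4t}q_\mu(t)\,dt .
\end{equation}
This kernel was estimated in \cite{BMR} for fixed $n$ and $\mu$. Put
$$d^2=|y|^2+(x-1)^2,\qquad\tilde d^{\,2}=|y|^2+(x+1)^2,\qquad\frac1{t_*}=\frac n{d^2}+\frac\mu{d\tilde d},$$
$$\mathcal G=\frac{x^{\mu-(n+1)/2}}{(2\pi)^{(n-1)/2}}\int_0^\infty z^{(n-1)/2}e^{-(1+d^2/2x)z}I_\mu(z)\,dz .$$
The integral is a standard hypergeometric one.

\begin{thm}\label{poisson}
For all $n\ge2$, $\mu\ge0$, $x>1$ and $y\in\R^{n-1}$, with absolute constants,
$$P_1(x,y)\asymp\mathcal G\;t_*F(t_*).$$
In particular, for $\mu=(n-1)/2$,
$$P_1(x,y)\asymp\frac{\Gamma(n/2)}{\pi^{n/2}\,x}\Big(\frac{2x}{d\tilde d}\Big)^n
\Big(\lambda+\frac{d^4}{1+d^2}\min\Big\{1,\frac{n\lambda d^2}{1+d^2}\Big\}\Big).$$
\end{thm}
\begin{proof}
Let $\varphi(t)=x^{\mu-1/2}(4\pi t)^{-n/2}e^{-d^2/4t}\varrho(t/x)$. The substitution $z=x/2t$ gives $\int_0^\infty\varphi\,dt/t=\mathcal G$. By \eqref{P} and Theorem \ref{main}, $P_1\asymp\int_0^\infty\varphi H\,dt/t$. So we must show that this integral is of order $\mathcal GH(t_*)$. We shall use \eqref{H} and the relation $H(t)\varrho(t/x)\asymp\lambda U(t)$.

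Let $\mu\ge1/2$. We have $t\varphi'/\varphi=d^2/4t-n/2-w(t/x)$. This function is decreasing and vanishes at a single point $t_0$. Put $w_0=w(t_0/x)$. By Lemma \ref{wv},
$$d^2/4t_0=n/2+w_0\asymp n+\min\{\mu,\mu^2t_0/x\}.$$
Since $\tilde d\asymp d+\sqrt x$, it follows that $t_0\asymp t_*$. On $(0,t_0/2]$ we have $t\varphi'/\varphi\ge1$, so
$$\int_0^{t_0/2}\varphi\,\frac{dt}t\le\varphi(t_0/2)\lesssim\int_{t_0/2}^{t_0}\varphi\,\frac{dt}t .$$
Thus $\int_{t_0/2}^\infty\varphi\,dt/t\asymp\mathcal G$, and the lower bound follows from \eqref{H}.

For the upper bound put $t_1=8t_0$ and $m=\max\{w_0-3,0\}$. The interval $(0,t_1)$ contributes at most $C\mathcal GH(t_0)$. For $t\ge t_1$,
$$H(t)\varrho(t/x)\lesssim(t/t_1)^{-m}H(t_1)\varrho(t_1/x).$$
This follows from \eqref{H} and $w(t/x)\ge w_0$ if $m>0$, and from Lemma \ref{mono} if $m=0$. Moreover,
$$\frac{d^2}{4t_1}-\frac{d^2}{4t}\le\frac{n/2+w_0}8\log\frac t{t_1}\le\frac{n/2+m}2\log\frac t{t_1}.$$
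Hence $\varphi(t)H(t)\lesssim(t/t_1)^{-1/2}\varphi(t_1)H(t_1)$. So $(t_1,\infty)$ contributes at most $C\varphi(t_1)H(t_0)$. As $\varphi$ decreases on $[t_0,t_1]$, we have $\varphi(t_1)\lesssim\mathcal G$, and the upper bound follows.

Let $\mu\le1/2$, so that $t_*\asymp d^2/n$. Up to a common factor, the integrals of $\varphi$ and $\varphi H$ equal $E\chi(d^2/4Z)$. Here $Z$ has the gamma distribution with shape $n/2$, and $\chi(t)$ is $\varrho(t/x)$ or $H(t)\varrho(t/x)$, respectively. In both cases $\chi(t)\asymp\chi(t_*)$ for $t\asymp t_*$, and
$$\chi(t)/\chi(t_*)\lesssim t_*/t+(t/t_*)^{1/2}.$$
In the first case this is \eqref{bdd}. In the second, $\chi\asymp\lambda$ for $t\le x$ and $\chi\asymp x^{\mu+1/2}t^{1/2-\mu}F(t)$ for $t\ge x$; we then use Lemma \ref{mono} and the fact that the right-hand side of \eqref{Fsmall} decreases in $t$. Now $E(Z/n)+E(n/Z)^{1/2}\lesssim1$ for $n\ge2$. By Markov's inequality, $Z\asymp n$ with probability at least $1/2$. Therefore $E\chi(d^2/4Z)\asymp\chi(t_*)$ in both cases, and the first assertion is proved.

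If $\mu=(n-1)/2$, then $t_*\asymp d^2/n$ and $v(t_*)\asymp nd^2/(1+d^2)$. The second assertion follows from \eqref{Fbig} and the classical formula
$$\int_0^\infty z^\mu e^{-cz}I_\mu(z)\,dz=\frac{2^\mu\,\Gamma(\mu+1/2)}{\sqrt\pi\,(c^2-1)^{\mu+1/2}},$$
applied with $c=1+d^2/2x$, for which $c^2-1=(d\tilde d/2x)^2$.
\end{proof}

\end{document}
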